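\documentclass[twocolumn,prl,aps,amssymb,amsmath,floatfix]{revtex4-2}
\usepackage{bm}
\usepackage{times}
\usepackage{tikz}

\begin{document}

\title{Heralded Entanglement of X-ray Nuclear Polaritons with a Standing-Wave Period below Half the M\"ossbauer Wavelength}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A scheme is presented that entangles two counterpropagating nuclear polaritons using a classical x-ray pulse and static optics. The pulse excites a level above the M\"ossbauer state in a sample mounted on a Bragg mirror, and the first photon of the ensuing cascade serves as a herald. We derive the conditional state for unpolarized nuclei in a vibrating lattice. Its concurrence is set by the fraction of recoil-free events. It is about 0.4 for $^{161}$Dy with a monochromatized pump and approaches unity if the herald is filtered as well, whereas direct excitation by classical pulses gives zero. Reflecting the herald at the same mirror shortens the period of the excitation pattern to 0.13~\AA, well below the limit for a resonant standing wave. The price is a low count rate.
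\end{abstract}

\maketitle

M\"ossbauer nuclei have become a leading platform for quantum optics with hard x rays. Their collective excitations can be stored magnetically \cite{Shvydko1996}, steered by pulse pairs \cite{Heeg2021}, guided \cite{Lohse2025} and used as memories \cite{Velten2024,Shi2026}. Entanglement has proved harder to reach, since experiments in the linear regime admit a classical description \cite{Lentrodt}. Following a proposal for polarization modes \cite{Palffy2009}, Liao and P\'alffy showed how a switched mirror and a switched hyperfine field divide a $^{57}$Fe polariton into two counterpropagating branches, which form a standing wave of period 0.43~\AA\ \cite{Liao2014}. With synchrotron or free-electron laser pulses, however, only the postselected one-photon component of their state is entangled. Heralded photons avoid postselection, but those from radioactive cascades \cite{Vagizov2014} are spread over all directions, and those from parametric down-conversion \cite{Liao2016} almost always miss the nuclear resonance.

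In this Letter we show how the sample can herald its own entanglement. The M\"ossbauer level is fed from a higher nuclear level, and detection of the feeding photon leaves one quantum shared by the two branches. The concurrence is then limited by recoil rather than by the nuclear linewidth. Neither the mirror nor the hyperfine field is switched, and the period of the pattern is no longer tied to the M\"ossbauer wavelength. Heralding by spontaneous Raman scattering is due to Cabrillo \emph{et al.} \cite{Cabrillo1999} and to Duan, Lukin, Cirac and Zoller \cite{DLCZ}. It has a counterpart in atomic cascades \cite{Chaneliere2006} and was recently proposed for electronic excitations in inelastic x-ray scattering \cite{Jia2026}. For nuclei it was set aside because of the difficulty of preparing the initial state \cite{Liao2016}. We find that no such preparation is required, and that the lattice can phase match both branches so that they radiate without a read pulse.

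The state we aim for is the nuclear polariton entanglement (NPE) of Ref.~\cite{Liao2014}, whose matter part is
\begin{equation}
|\mathrm{NPE}\rangle=\frac{1}{\sqrt2}\left(e^{i\phi}|1\rangle_{\vec k}|0\rangle_{-\vec k}+|0\rangle_{\vec k}|1\rangle_{-\vec k}\right).
\label{npe}
\end{equation}
The kets count collective nuclear excitations with wave vectors $\pm\vec k$, and coherent decay turns them into photons. Direct excitation by a classical pulse cannot produce this state in the linear regime. Propagation, loss, reflection and magnetic switching all transform annihilation operators linearly among themselves. A coherent input therefore yields a product of coherent states, and a fluctuating classical input yields a mixture of such products \cite{Kim2002}. Equation~(\ref{npe}) appears only after selecting the events in which the photon has been detected, and thereby destroyed. Throughout, we quote the concurrence $C$ \cite{Wootters1998} without this postselection.

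\begin{figure}[b]
\begin{tikzpicture}[>=stealth,font=\footnotesize]
\node at (0,3.05) {(a)};
\draw[thick] (0,0)--(2,0) node[right]{$g$};
\draw[thick] (1,0.9)--(2,0.9) node[right]{$s$};
\draw[thick] (0,2.6)--(2,2.6) node[right]{$e$};
\draw[->,blue,thick] (0.5,0)--(0.5,2.6) node[midway,sloped,above]{pump};
\draw[->,dashed,thick] (1.5,2.6)--(1.5,0.9) node[midway,sloped,above]{herald};
\draw[->,red,thick] (1.5,0.9)--(1.5,0);
\node at (3.1,3.05) {(b)};
\fill[gray!35] (3.1,0.3) rectangle (7.7,0.7);
\node at (3.7,0.5) {mirror};
\fill[green!35] (3.5,1.1) rectangle (6.5,1.4);
\node at (4.6,1.6) {sample};
\draw[->,blue,thick] (3.0,1.6)--(4.9,0.7)--(6.8,1.6);
\draw[->,dashed,thick] (5.5,1.25)--(7.5,1.25) node[right]{A};
\draw[->,dashed,thick] (5.5,1.25)--(7.0,2.6);
\draw[->,dashed,thick] (5.5,1.25)--(6.1,0.7)--(7.7,2.15);
\node at (7.6,2.6) {B};
\draw[->,red,thick] (5.5,1.25)--(5.5,2.7) node[left]{$\vec k$};
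\draw[->,red,thick] (5.5,1.25)--(5.5,-0.1) node[left]{$-\vec k$};
\draw[->] (3.4,2.0)--(3.4,2.6) node[right]{$y$};
\end{tikzpicture}
\caption{\label{fig1}(a) Nuclear cascade. (b) Setup. The pump (blue) forms a standing wave above a Bragg mirror. The herald (dashed) is collected either parallel to the mirror (A), or at its own Bragg angle, where direct and reflected paths interfere (B). The polariton radiates along $\pm\vec k$ (red).}
\end{figure}

Figure~\ref{fig1} shows the setup. Our example is $^{161}$Dy \cite{Reich2011}, with ground state $g$ ($5/2^+$), M\"ossbauer level $s$ ($5/2^-$, 25.65~keV, half-life 29~ns) and upper level $e$ ($3/2^-$, 74.57~keV, 3.1~ns). A short pulse drives the $E1$ transition $g\to e$. The herald is the delayed 48.92~keV $M1$ photon from $e\to s$. The pump, herald and M\"ossbauer wave numbers are $k_p=37.8$, $k_h=24.8$ and $k=13.0$~\AA$^{-1}$. The sample is a slab parallel to a crystal mirror whose lattice planes have spacing $d=2\pi/H$ along $y$. The M\"ossbauer photon does not satisfy the Bragg condition and is transmitted, so the mirror can stay in place.

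At the Bragg angle, the resonant Fourier component of the pump is
\begin{equation}
E(\vec r)\propto e^{i\vec p\cdot\vec r}\left(e^{-iHy/2}+r_p e^{iHy/2}\right).
\label{pump}
\end{equation}
For the two detector positions in Fig.~\ref{fig1}(b), a herald emitted at $\vec r$ is registered with amplitude
\begin{eqnarray}
w_{\rm A}(\vec r)&=&e^{-i\vec h\cdot\vec r},\nonumber\\
w_{\rm B}(\vec r)&=&e^{-i\vec h\cdot\vec r}\left(e^{-iHy/2}+r_h e^{iHy/2}\right).
\label{herald}
\end{eqnarray}
Here $\vec p$ and $\vec h$ are the wave vector components parallel to the mirror, and $r_p$ and $r_h$ are the reflection amplitudes. With $\vec Q=\vec p-\vec h$, the products are
\begin{eqnarray}
Ew_{\rm A}&\propto&e^{i\vec Q\cdot\vec r}\left(e^{-iHy/2}+r_pe^{iHy/2}\right),\nonumber\\
Ew_{\rm B}&\propto&e^{i\vec Q\cdot\vec r}\left(e^{-iHy}+r_p+r_h+r_pr_he^{iHy}\right).
\label{products}
\end{eqnarray}
The outermost terms define the two branches $\vec Q_\pm=\vec Q\pm q\hat y$, where $q=H/2$ for A and $q=H$ for B.

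We work under the following conditions. (i) All nuclei and all partial waves involve the same operator on the nuclear spin. This holds if the hyperfine interaction is static and uniform, if the pulse and the optical delays are short compared with the hyperfine periods, and if the pump electric vector and, for B, the herald magnetic vector are normal to their planes of incidence. (ii) Lattice correlations decay with distance, and clicks are accepted only after a delay, say 1~ns, much longer than the lattice correlation time. (iii) The slab is optically thin for pump and herald and thinner than the extinction depth of the mirror, and neither $H\hat y$ nor $2H\hat y$ is one of its reciprocal lattice vectors. The ground-state spins are independent and may be completely unpolarized. We first treat one cascade per pulse and a detector that resolves a single mode, and relax both restrictions below.

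To find the conditional state, let nucleus $\ell$ be at $\vec R_\ell+\vec u_\ell(t)$, where $\vec u_\ell$ is its displacement operator. To first order in the pump, a click at time $t$ acts on the $N$ nuclei and the lattice as
\begin{equation}
K=\sum_{\ell=1}^N A_\ell W_\ell P_\ell .
\label{kraus}
\end{equation}
The operator $A_\ell$ takes nucleus $\ell$ from the sublevels of $g$ through $e$ to those of $s$. It contains the Clebsch-Gordan coefficients and hyperfine phases, and we normalize it to $\langle A_\ell^\dagger A_\ell\rangle=1$ in the initial state. The operator $P_\ell=\int dt'\,\mathcal E[\vec R_\ell+\vec u_\ell(t'),t']$ is the pump envelope integrated along the motion of the nucleus. Likewise, $W_\ell$ is $w[\vec R_\ell+\vec u_\ell(t)]$, convolved with the time response of any optics in the herald path. Their thermal averages are
\begin{equation}
\langle P_\ell\rangle=\sqrt{f_p}\,E(\vec R_\ell),\qquad
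\langle W_\ell\rangle=\sqrt{f_h}\,w(\vec R_\ell),
\end{equation}
with the Lamb-M\"ossbauer factors $f_{p,h}=\exp(-k_{p,h}^2\langle u_y^2\rangle)$ for isotropic vibrations. By condition (ii), averages over $W_\ell$ and $P_\ell$ factorize, as usual for slow nuclear scattering \cite{Hannon1999}. We write $\langle W_\ell\rangle\langle P_\ell\rangle=\sum_n a_n e^{i\vec Q_n\cdot\vec R_\ell}$, where the sum runs over the two or three plane waves in Eq.~(\ref{products}). These are orthogonal on the lattice by condition (iii).

The collective modes of the two branches are
\begin{equation}
b_\pm=\frac{1}{\sqrt N}\sum_\ell e^{-i\vec Q_\pm\cdot\vec R_\ell}A_\ell^\dagger .
\end{equation}
At low excitation their commutators are averages over $N$ independent spins, so they are bosonic up to fluctuations of order $N^{-1/2}$. The level $s$ is initially empty, and both modes start in the vacuum whatever the spin temperature. For the same reason $A_\ell^\dagger A_m$ annihilates the initial state unless $\ell=m$. Hence $\langle K^\dagger K\rangle=NZ$ with
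\begin{equation}
Z=\frac1N\sum_\ell\langle W_\ell^\dagger W_\ell\rangle\langle P_\ell^\dagger P_\ell\rangle ,
\end{equation}
and, acting on the initial state,
\begin{equation}
\frac{b_\pm K}{\sqrt{NZ}}=\frac{1}{N\sqrt Z}\sum_\ell e^{-i\vec Q_\pm\cdot\vec R_\ell}A_\ell^\dagger A_\ell W_\ell P_\ell .
\label{average}
\end{equation}
The right-hand side has the mean $c_\pm=a_\pm/\sqrt Z$. Its variance is $N^{-2}$ times a double sum of bounded covariances that decay with distance, and thus vanishes for large $N$. Equation~(\ref{average}) may then be replaced by the number $c_\pm$, so that after the click $\langle b_\sigma^\dagger b_{\sigma'}\rangle=c_\sigma^*c_{\sigma'}$. Since $K$ creates exactly one excitation, all other normally ordered moments vanish. These moments fix the state of the two modes,
\begin{eqnarray}
\rho&=&|c\rangle\langle c|+\left(1-\langle c|c\rangle\right)|00\rangle\langle00|,\nonumber\\
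|c\rangle&=&c_+|10\rangle+c_-|01\rangle .
\label{state}
\end{eqnarray}
Its concurrence is $2|c_+c_-|$. Introducing $\mathcal F=\sum_n|a_n|^2/Z$ and reading off the $a_n$ from Eq.~(\ref{products}), we obtain our main result,
\begin{eqnarray}
C_{\rm A}&=&\mathcal F\,\frac{2|r_p|}{1+|r_p|^2},\nonumber\\
C_{\rm B}&=&\mathcal F\,\frac{2|r_pr_h|}{1+|r_p+r_h|^2+|r_pr_h|^2}.
\label{main}
\end{eqnarray}
The factor $\mathcal F$ is the fraction of clicks for which both absorption and emission were free of recoil. The nuclear linewidths and conversion coefficients have dropped out. They determine only how often a click occurs.

For an unfiltered herald in geometry A, $W_\ell$ is unitary and contributes the factor $f_h$ to $\mathcal F$. Each pump wave contributes to $\langle P_\ell^\dagger P_\ell\rangle$ its power spectrum weighted with the recoil spectrum, and their interference term averages to zero over the lattice. The recoil spectrum has unit area and a zero-phonon line of weight $f_p$. Thus $\mathcal F\ge f_pf_h$ whenever the spectra of both pump waves peak on resonance, however broad they are. A pump narrower than the phonon spectrum gives $\mathcal F\to f_h$, and filtering the herald in the same way gives $\mathcal F\to1$. These filters need meV, not neV, resolution. For numerical values we assume a recoil-free fraction $f=0.8$ at 25.65~keV, which corresponds to a cold solid with a Debye temperature of 170~K. Then $f_h=f^{3.64}=0.44$ and $f_p=f^{8.45}=0.15$, which yields the entries of Table~\ref{tab1}. The mirror is not critical, as a reflectivity of 50\% still gives $C_{\rm A}=0.94\,\mathcal F$.

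\begin{table}[t]
\caption{\label{tab1}Concurrence without postselection and period of the excitation pattern. The last three rows are for $^{161}$Dy with $f=0.8$ and a lossless diamond (13~3~3) mirror, with $r_h=-r_p$ for B. The entry for Ref.~\cite{Liao2016} is per idler click.}
\begin{ruledtabular}
\begin{tabular}{lcc}
Scheme & $C$ & Period (\AA)\\
\hline
Direct excitation \cite{Liao2014} & 0 & 0.43\\
Down-conversion \cite{Liao2016} & $<10^{-6}$ & none\\
A, no filters & $\ge0.067$ & 0.26\\
A, pump filtered & 0.44 & 0.26\\
B, pump and herald filtered & $\to1$ & 0.13\\
\end{tabular}
\end{ruledtabular}
\end{table}

The recoil-free part of the excitation has the spatial pattern $|Ew|^2$. In geometry A its period is $d$. In geometry B we use the fact that the phase of a Bragg reflection changes by $\pi$ across the Darwin plateau \cite{Batterman1964}. Placing pump and herald at opposite edges of the plateau of a lossless mirror gives $r_p=-r_h=e^{i\chi}$. The middle terms in Eq.~(\ref{products}) then cancel, so that $C_{\rm B}=\mathcal F$ and
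\begin{equation}
|Ew_{\rm B}|^2\propto\sin^2(Hy+\chi),
\label{pattern}
\end{equation}
with period $d/2$. Multiplying excitation and detection fringes is the principle of 4Pi microscopy \cite{Hell1992}, and the cancellation is analogous to that used in two-photon lithography \cite{Boto2000}. It need not be perfect: reflectivities of 90\% and a phase difference of $150^\circ$ give $C_{\rm B}=0.88\,\mathcal F$. The diamond (13~3~3) reflection, used for high-reflectivity backscattering mirrors \cite{Shvydko2011}, has $d=0.261$~\AA\ and Bragg angles of $18.6^\circ$ for the pump and $29.1^\circ$ for the herald. The period is then 0.130~\AA. Direct excitation superposes waves of wave number $k$ and cannot produce a period below $\pi/k$, which is 0.242~\AA\ for $^{161}$Dy and 0.430~\AA\ for $^{57}$Fe.

In general $\vec Q_\pm$ do not match the wave vector of any resonant photon. The state (\ref{state}) then has no collectively enhanced decay and is stored for the natural lifetime $1/\Gamma$ of the level $s$, with the hyperfine field left on. To obtain radiating polaritons we let the lattice of a single-crystal sample supply the missing momentum, as in x-ray down-conversion \cite{Freund1969}. Choose two perpendicular reciprocal lattice vectors $\vec G_a$ and $\vec G_b$ for which all nuclei are in phase, with
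\begin{equation}
|p-h|<G_a<p+h,\qquad |q-k|<G_b<q+k .
\label{ranges}
\end{equation}
By the first inequality, the detector azimuth can be set such that $Q=G_a$. The crystal is cut with $\vec G_a=\vec Q$, which is perpendicular to $\hat y$. The remaining rotation of the lattice about $\vec G_a$ sweeps $|q\hat y-\vec G_b|$ from $|q-G_b|$ to $q+G_b$. By the second inequality this length equals $k$ at some angle. With $\vec k=q\hat y-\vec G_b$ we then have
\begin{equation}
\vec Q_\pm=\pm\vec k+\vec G_a\pm\vec G_b ,
\label{match}
\end{equation}
so that $e^{i\vec Q_\pm\cdot\vec R_\ell}=e^{\pm i\vec k\cdot\vec R_\ell}$ on every site. Both branches are phase matched and exactly counterpropagating, and for $|c_+|=|c_-|$ the vector $|c\rangle$ is proportional to $|\mathrm{NPE}\rangle$. No coincidence of lattice constants is needed. The intervals in Eq.~(\ref{ranges}) are more than 20~\AA$^{-1}$ wide, while in hexagonal dysprosium suitable vectors occur every 3.5~\AA$^{-1}$ in the basal plane and every 2.2~\AA$^{-1}$ along the $c$ axis.

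The emission follows from the linear Maxwell-Bloch equations. We take the hyperfine field along the pump polarization. The pump then conserves the magnetic quantum number and the herald changes it by at most one, so every matrix element of $A_\ell$ belongs to a dipole-allowed line $\nu$ of the transition $s\to g$. Let $\mu_\nu$ be the weight of that line in $\langle A_\ell^\dagger A_\ell\rangle$ and $\xi_\nu$ its effective thickness, defined by the resonant transmission $e^{-4\xi_\nu}$. We assume resolved lines, negligible photoabsorption and no accidental Bragg reflection of $\pm\vec k$. Each line of each branch then obeys
\begin{equation}
\partial_tS=-\frac\Gamma2S+i\sqrt{\xi_\nu\Gamma}\,\Omega,\qquad
\partial_z\Omega=i\sqrt{\xi_\nu\Gamma}\,S .
\label{mb}
\end{equation}
Here $S$ is the nuclear amplitude, $|\Omega|^2$ the photon flux, $z\in[0,1]$ the scaled distance along the branch, and $t$ now counts from the click. With $S(z,0)=c_\pm\sqrt{\mu_\nu}$ and $\Omega(0,t)=0$, the Laplace transform of the output is
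\begin{equation}
\tilde\Omega(1,\zeta)=\frac{ic_\pm\sqrt{\mu_\nu}}{\sqrt{\xi_\nu\Gamma}}\left[1-e^{-\xi_\nu\Gamma/(\zeta+\Gamma/2)}\right],
\end{equation}
and therefore
\begin{equation}
\Omega(1,t)=ic_\pm\sqrt{\frac{\mu_\nu}{t}}\,J_1\!\left(2\sqrt{\xi_\nu\Gamma t}\right)e^{-\Gamma t/2}.
\label{packet}
\end{equation}
The forward and backward wave packets have identical shapes at every thickness, because both branches are created at the same instant with the same uniform profile. The emitted light is again in a state of the form (\ref{state}), with
\begin{eqnarray}
C_{\rm light}&=&C\sum_\nu\mu_\nu T(\xi_\nu),\nonumber\\
T(\xi)&=&\int_0^\infty\frac{d\tau}{\tau}\,e^{-\tau/\xi}J_1^2(2\sqrt\tau)\nonumber\\
&=&1-e^{-2\xi}\left[I_0(2\xi)+I_1(2\xi)\right].
\label{light}
\end{eqnarray}
The last step follows from $T(0)=0$ and Weber's integral, which gives $T'(\xi)=e^{-2\xi}I_1(2\xi)/\xi$. The function $T$ is the known retrieval efficiency of a uniform spin wave \cite{Gorshkov2007}. It equals 0.48 at $\xi=1$, the order of magnitude for the stronger lines in 10~$\mu$m of enriched dysprosium.

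We now lift the restrictions to one detector mode and one cascade. The bound of Ref.~\cite{Chou2005},
\begin{equation}
C\ge2|\gamma|-2\sqrt{p_{00}p_{11}},
\label{witness}
\end{equation}
holds for any number of modes per branch. Here $p_{00}$ and $p_{11}$ are the probabilities that neither branch or both branches are occupied, and $\gamma$ is the one-quantum coherence summed over corresponding modes. To see this, write a pure state as $m|0,0\rangle+|\alpha,0\rangle+|0,\beta\rangle+|D\rangle$, with both branches occupied in $|D\rangle$. Its concurrence \cite{Rungta2001} is twice the Euclidean norm of the $2\times2$ minors of its coefficient matrix. Keeping only the minors that contain $m$ gives $C\ge2\|mD-\alpha\otimes\beta\|\ge2|\langle\alpha|\beta\rangle|-2|m|\,\|D\|$. Averaging over any decomposition of a mixed state and using the Cauchy-Schwarz inequality yields Eq.~(\ref{witness}). In geometry A, the time, polarization and direction of the herald change the modes of both branches alike and leave $c_+/c_-=r_p$ fixed. Their contributions to $\gamma$ add in phase, so they need not be resolved within the acceptance given below. For the emitted light, Eq.~(\ref{witness}) is also an experimental test, based on the fringe visibility and the coincidence rate of the two beams.

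Further cascades in the same pulse contribute to $p_{11}$. As long as the excitation per nucleus is small, the cascade acts as a parametric pair source with Gaussian statistics \cite{DLCZ}. Let $n_{\sigma\sigma'}=\langle b_\sigma^\dagger b_{\sigma'}\rangle$ be the unconditional moments and $\bar n$ the larger occupation. To first order in $\bar n$, Wick's theorem gives
\begin{equation}
p_{11}=\sum_{\sigma,\sigma'=\pm}c_\sigma^*c_{\sigma'}\,n_{-\sigma,-\sigma'}\le2\bar n ,
\end{equation}
so that $C$ drops by at most $2\sqrt{2\bar n}$ to leading order. An unobserved cascade feeds a given mode with a probability of order $\lambda_h^2/\Sigma+1/N$, where $\lambda_h$ is the herald wavelength and $\Sigma$ the sample cross section seen by the detector. This is below $10^{-11}$ for a 10~$\mu$m cube. On this estimate, even $10^6$ excited nuclei per pulse lower the single-mode concurrence by less than 0.01. The condition of at most one excitation in the sample \cite{Liao2014} is not needed.

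The closest heralded nuclear scheme entangles two separate crystals with a down-converted photon \cite{Liao2016}. According to the estimates given there, about one in $3\times10^6$ signal photons is resonant. The concurrence cannot exceed the probability that an excitation is present, and is thus below $10^{-6}$ per idler click. The veto on unabsorbed photons proposed in that work raises this bound to $10^{-4}$ if it is 99\% efficient. Equation~(\ref{main}) exceeds these values by about five and three orders of magnitude with no filter and no veto. The reason is that our herald is emitted by the same transition that creates the excitation.

The short period also gives the polariton a new sensitivity as a probe. On the sites of an ideal lattice the pattern (\ref{pattern}) cannot be distinguished from a wave with $\pm\vec k$, by Eq.~(\ref{match}). The difference appears when nuclei are displaced. If the crystal is shifted by $\vec x_1$ during the cascade and by $\vec x_2$ during emission, the branches acquire the factors $\exp(i\vec Q_\pm\cdot\vec x_1\mp i\vec k\cdot\vec x_2)$. The phase in Eq.~(\ref{npe}), as carried by the light, changes by
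\begin{equation}
\Delta\phi=2q\,\hat y\cdot\vec x_1-2\vec k\cdot\vec x_2 .
\end{equation}
For direct excitation $q\hat y=\vec k$, and a static shift of the sample cancels. Here it leaves $\Delta\phi=2\vec G_b\cdot\vec x$, so the emitted photon records the position of the lattice as well as its motion. With $G_b$ near $q+k$ in geometry B the fringe period approaches 0.085~\AA, and half of this shift converts the symmetric state into the antisymmetric one.

The main experimental challenge is the count rate, for which we give only an order-of-magnitude estimate in geometry A. For a spectral flux $\Phi$ within the mirror acceptance, recoil-free events are heralded at the rate
\begin{equation}
R\approx\Phi\,\frac\pi2\sigma_p\hbar\Gamma_e\,\frac{2\varrho L}{\sin\theta_p}\,B_h\,f_pf_h\,\frac{\Delta o}{4\pi}.
\end{equation}
We take the pump cross section $\sigma_p\approx3\times10^{-20}$~cm$^2$, the upper-level width $\hbar\Gamma_e=0.15~\mu$eV, the density $\varrho=3\times10^{22}$~cm$^{-3}$, the thickness $L=10~\mu$m, $\theta_p=18.6^\circ$ and the herald branching ratio $B_h\approx0.2$. The solid angle $\Delta o$ is limited by the phase error that a change $\vec\delta$ of the herald wave vector causes across the slab. For the stored state we require $|\delta_y|L\le\pi/2$ and accept any azimuth, so that $\Delta o/4\pi=\pi/(2k_hL)$ and $R/\Phi\sim10^{-14}$~eV. For radiating polaritons both $|\vec\delta\cdot\hat k|L$ and $\delta^2L/2k$ must stay below $\pi/2$. This gives $\Delta o\approx2\pi\sqrt{\pi k}/(k_h^2L^{3/2})$ and $R/\Phi\sim3\times10^{-18}$~eV. Either window lowers $C$ by about 10\% or less. With $\Phi=10^{11}$~s$^{-1}$eV$^{-1}$, stored entanglement would be heralded a few times per hour. The radiating version, which is needed for verification, reaches 0.1~s$^{-1}$ only if the $3\times10^{16}$ photons per second assumed in Ref.~\cite{Liao2016} are delivered within 1~eV at 75~keV. This is beyond present sources. The mirror also calls for collimation to about 40~nrad, and the sample must be cold enough to suppress electronic spin relaxation \cite{Shvydko2001}. The last two rows of Table~\ref{tab1} require meV optics at 75~keV, and the last row also at 49~keV, which to our knowledge have yet to be built. Geometry B adds a narrow angular and polarization selection of the herald, at a further cost in rate. Since Eq.~(\ref{main}) holds for any cascade that meets conditions (i)--(iii), nuclei with a lower-lying upper level may ease these demands.

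\end{document}
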